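# On additional solutions of wave equations in arbitrary representation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all spectra of mass, spin and parity that a local, Lorentz- and parity-covariant wave equation without light-like solutions can have in a given finite-dimensional representation space. The order of the equation is arbitrary. The spectra are characterized by sum rules for inverse powers of the masses. In the $(j,0)\oplus(0,j)$ space, such an equation has at least $\lceil j\rceil$ mass shells if it contains the Ryder–Burgard relation, and this number is reached with real masses. An equation for a massive particle of spin $j$ with no additional solutions needs at least $(2j+1)^2$ components for half-integer $j$, and $2j^2+2$ for integer $j\ge1$. Both numbers are reached by explicit Lagrangians with at most one auxiliary field.

PACS numbers: 03.65.Pm, 11.30.Cp

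---

Ahluwalia's equation for type-II spinors [1] and the Dirac-like equations come from one construction. A Ryder–Burgard relation between the right and left spinors at rest is boosted to the momentum $\mathbf p$, which gives

$$
\begin{pmatrix}-1&\Lambda_RS\Lambda_R\\ \Lambda_LS^{-1}\Lambda_L&-1\end{pmatrix}\psi(p)=0 .\tag{1}
$$

Here $S=\pm1$ in the Dirac-like case, and $S=\zeta_\lambda\Theta\Xi$ in the notation of [1]. Dvoeglazov [2] found that for $j=1/2$ both equations have the additional solutions $p_0=-2m\pm\sqrt{\mathbf p^2+m^2}$, unless the mass-shell condition is imposed beforehand. He suggested that their significance be decided by a general analysis based on the Poincaré group.

His calculation extends to any spin. Take for $\Lambda_{R,L}$ the $2j$-th symmetric powers of $(p_0+m\pm\boldsymbol\sigma\cdot\mathbf p)/\sqrt{2m(p_0+m)}$. Then

$$
\Lambda_R\Lambda_L=f^{2j},\qquad f=\frac{(p_0+m)^2-\mathbf p^2}{2m(p_0+m)} ,
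$$

and the determinant in (1) is $(1-f^{4j})^{2j+1}$ for every $S$. It vanishes at

$$
p_0=(\omega-1)m\pm\sqrt{\mathbf p^2+\omega^2m^2},\qquad \omega^{4j}=1 .\tag{2}
$$

The branches with $\omega\ne1$ belong to this particular, non-covariant continuation off the mass shell. The substantial question is which additional solutions *cannot* be avoided.

Several partial answers are known. The covariant Joos–Weinberg continuation [3] has $2j$ mass shells, all but one of them complex or tachyonic [4]. For $j=1$ the Tucker–Hammer equation [5] removes the extra shell; see [6] for recent work on $j=1$ and $3/2$. Alternatively, one can enlarge the representation space by auxiliary fields [7]. Singh and Hagen [8] did so for all spins, with a number of components growing as $j^3$. The closest work to ours is that of Sharapov and Shcherbatov [9]. By allowing higher derivatives, they obtained covariant square systems with $(j+1)^2+j^2$ components for integer $j$, and Lagrangians for them in particular cases. Below we treat all representation spaces and all orders at once, and find the exact minima.

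Let $V$ be a finite-dimensional representation of the Lorentz group together with the space inversion $P$, whose phase is fixed by $P^2=1$. Integer and half-integer spins do not mix, so we assume that $V$ contains only one kind. A *covariant* is a matrix polynomial with

$$\mathcal D(\Lambda p)=\Lambda_V\mathcal D(p)\Lambda_V^{-1},$$

inversion included. A *wave operator* is a covariant on $V$ with $\det\mathcal D(0)\ne0$. Since $\det\mathcal D$ is a polynomial in $p^2$, this condition says exactly that there are no light-like solutions. In particular, there is no gauge freedom. Multiplying by $\mathcal D(0)^{-1}$, we may assume $\mathcal D(0)=1$. Nothing is gained by letting the equations transform in another representation of the same dimension, because $\mathcal D(0)$ would identify it with $V$.

A covariant is determined by its rest value $\mathcal D(\mu)$ at $p=(\mu,\mathbf 0)$, which commutes with rotations and with $P$. By analyticity, covariance extends to the complex Lorentz transformation $p\to-p$. Hence

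$$
\Gamma\mathcal D(\mu)\Gamma=\mathcal D(-\mu),\qquad \Gamma=(-1)^{2b}\ \text{ on }(a,b).\tag{3}
$$

We use spin blocks, as in the Gel'fand–Yaglom theory of first-order equations, where trace conditions on these blocks are also familiar [10]; see [11] for a recent use at second order. Let $V_{l\tau}$, $\tau=\pm1$, be the space of highest-weight vectors of spin $l$ and parity $\tau(-1)^{\lfloor l\rfloor}$. Put

$$
d_{l\tau}(\mu)=\det\mathcal D(\mu)\big|_{V_{l\tau}}=\prod_i\Big(1-\frac{\mu}{\mu_i}\Big),\qquad t_k(l,\tau)=\sum_i\mu_i^{-k},\tag{4}
$$

with $d_{l\tau}=1$ if $V_{l\tau}=0$. Then $\det\mathcal D(p)=\prod d_{l\tau}(\mu)^{2l+1}$, where $\mu^2=p^2$. Thus the $d_{l\tau}$ record all dispersion relations, with their spins, parities and multiplicities. For integer spins $\Gamma$ commutes with $P$, and $d_{l\tau}$ is even. For half-integer spins it anticommutes with $P$, and $d_{l-}(\mu)=d_{l+}(-\mu)$.

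We need the covariants explicitly. As in the classical two-spinor calculus, realize $(a,b)$ by polynomials of degree $2a$ in a right spinor $\xi$ and $2b$ in a left spinor $\eta$. Write $L=a+b$. The highest-weight vectors are

$$
e^{ab}_l=g^{\,L-l}\,\xi_1^{\,l+a-b}\,\eta_1^{\,l-a+b},\qquad g=\xi_1\eta_2-\xi_2\eta_1,\qquad |a-b|\le l\le L .
$$

The interchange $\xi\leftrightarrow\eta$ sends $e_l^{ab}$ to $(-1)^{L-l}e_l^{ba}$. Multiplication by $g$ and the operators

$$F=\eta\cdot\partial_\xi,\qquad \Omega=\partial_{\xi_1}\partial_{\eta_2}-\partial_{\xi_2}\partial_{\eta_1}$$

are time components of four-vectors. So $\mu g$, $\mu F$ and $\mu\Omega$ are rest values of first-order operators covariant under the proper group. Differentiation gives

$$
Fe_l^{ab}=(l+a-b)\,e_l^{a-\frac12,\,b+\frac12},\qquad
\Omega e_l^{ab}=(L-l)(L+l+1)\,e_l^{a-\frac12,\,b-\frac12}.\tag{5}
$$

The space $V$ is a sum of irreducible pieces $U$ of two kinds.

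- If $\Delta=a-b>0$, then $U=(a,b)\oplus(b,a)$ and $P$ is the interchange. The piece contributes one vector to $V_{l\tau}$ for $\Delta\le l\le L$ and both $\tau$.
- If $\Delta=0$, then $U=(a,a)$ and $P$ is plus or minus the interchange. The piece contributes one vector for $0\le l\le L$ and one fixed $\tau$.

Let $\theta_U(l,\tau)$ be $1$ when $U$ contributes, and $0$ otherwise.

Three covariants act on each piece. The first is $s=p^2$. The second is minus the square of the Pauli–Lubanski vector, $w$. For $\Delta>0$ the third, $Z$, has the rest value $(-1)^{\lfloor L\rfloor}(\mu F)^{2\Delta}$ on $(a,b)$ and is extended to $(b,a)$ by parity. For $\Delta=0$ we put $Z=\tau$. By (5), their rest values on $U\cap V_{l\tau}$ are

$$
s=\mu^2,\qquad w=l(l+1)\mu^2,\qquad Z=\tau\,\frac{(l+\Delta)!}{(l-\Delta)!}\,\mu^{2\Delta}.\tag{6}
$$

The homogeneous polynomials of degree $k$ in $p$ form the sum of the representations $(n/2,n/2)$ with $n=k,k-2,\dots$, each taken once. This has two consequences.

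(a) *Every covariant from $U$ to itself is a combination of the $s^rw^i$ and $s^rw^iZ$.*

Indeed, $\mathrm{Hom}((a,b),(a,b))$ contains $(n/2,n/2)$ exactly for $n=0,2,\dots,4b$, once each. For $\mathrm{Hom}((a,b),(b,a))$ the values are $n=2\Delta,2\Delta+2,\dots,2\Delta+4b$. In each degree this count equals the number of the corresponding listed operators with $i\le2b$. These are independent, because $l(l+1)$ takes $2b+1$ different values. Parity fixes the action on $(b,a)$.

(b) *Choose $N>0$ such that $N\ge2c$ for every $(c,c)$ in $\mathrm{End}\,V$. A matrix polynomial $C(\mu)$ which is divisible by $\mu^N$, commutes with rotations and $P$, and obeys (3) is the rest value of a covariant.*

It suffices to treat a term $\mu^kY$. Rotation-invariant vectors occur only in the representations $(c,c)$, one in each. By (3), $Y$ has components only where $k-2c$ is even. Each component, multiplied by $\mu^{2c}$, is the rest value of a polynomial of degree $2c$ covariant under the proper group. Multiply these polynomials by $s^{k/2-c}$ and add them. The sum and its parity transform have the same rest value, so they coincide.

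What restrictions does covariance put on the spectrum? Expand the formal series $\log\mathcal D=\sum_{k\ge1}X_k$ in homogeneous terms. Each $X_k$ is a covariant, and $\mathrm{tr}\log=\log\det$ gives

$$
\mathrm{tr}\,X_k(\mu)\big|_{V_{l\tau}}=-\frac{\mu^k}{k}\,t_k(l,\tau).\tag{7}
$$

Only the blocks of $X_k$ from a piece to itself enter this trace. By (a) and (6) we obtain the sum rules

$$
t_k\in\mathcal T_k,\qquad k=1,2,\dots\tag{8}
$$

Here $\mathcal T_k$ is the linear span of the following functions of $(l,\tau)$, with $U$ running over the pieces of $V$ and $i\ge0$:

$$
\begin{aligned}
&\theta_U\,[l(l+1)]^i, && k-2i\in\{0,2,4,\dots\},\\
&\theta_U\,\tau\,\frac{(l+\Delta)!}{(l-\Delta)!}\,[l(l+1)]^i, && k-2\Delta-2i\in\{0,2,4,\dots\}.
\end{aligned}\tag{9}
$$

There are no other restrictions. Suppose that polynomials $d_{l\tau}$ with $d_{l\tau}(0)=1$ satisfy (8). Choose covariants $X_k$, homogeneous of degree $k$, which preserve every piece and obey (7). The formal series $E=\exp\sum X_k$ is diagonal on $V_{l\tau}$ in the basis supplied by the pieces. Its diagonal entries $E_1,\dots,E_n$ have the product $d_{l\tau}$. It remains to replace $E$ by a polynomial with the same determinants.

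Choose exponents $\nu_1,\dots,\nu_n\in\{N,N+1\}$, to be fixed shortly, and put $\nu=\sum\nu_\alpha$. Let $\bar E$ be $E$ truncated after the degree $(N+1)\dim V$. Then $\bar E$ is a covariant, and

$$
h=\mu^{-\nu}\Big(d_{l\tau}-\prod_\alpha\bar E_\alpha\Big)
$$

is a polynomial. Define a matrix $C$ on $V_{l\tau}$ whose only non-zero entries are

$$
C_{\alpha,\alpha+1}=\mu^{\nu_\alpha}\quad(\alpha<n),\qquad C_{n1}=(-1)^{n-1}\mu^{\nu_n}h .
$$

For every $n\ge1$,

$$
\det(\bar E+C)=\prod_\alpha\bar E_\alpha+\mu^\nu h=d_{l\tau}.
$$

If $V_{l\tau}=0$, then (8) already forces $d_{l\tau}=1$.

We must arrange that $C$ obeys (3). For integer spins, $\Gamma$ is a sign $\gamma_\alpha$ on each piece. Take $(-1)^{\nu_\alpha}=\gamma_\alpha\gamma_{\alpha+1}$, with $\gamma_{n+1}=\gamma_1$. Then $\nu$ is even. The $E_\alpha$ are even functions of $\mu$, hence so is $h$, and (3) holds. For half-integer spins, make the construction on $V_{l+}$ with $\nu_\alpha=N$, and define $C$ on $V_{l-}$ by (3). The determinant there is $d_{l+}(-\mu)$, which equals $d_{l-}(\mu)$ because $E$ obeys (3). In both cases (b) shows that $\bar E+C$ is the rest value of a wave operator. We have proved:

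**(I)** *Polynomials $d_{l\tau}$ with $d_{l\tau}(0)=1$ form the spectrum of a wave operator in $V$ if and only if they satisfy the sum rules (8).*

Let us return to the $(j,0)\oplus(0,j)$ space, $j\ge1/2$, and allow any number of copies of it. Only $l=j$ occurs, and we write $d_\pm$ for $d_{j\pm}$. The second line of (9) is absent for $k<2j$, so

$$
d_+/d_-=1+O(\mu^{2j}).\tag{10}
$$

The Ryder–Burgard relation $\phi_R=\pm\phi_L$ selects one parity at $\mu=m$, and therefore requires $d_+\ne d_-$.

Suppose that $\det\mathcal D$ has $r$ distinct zeros in $p^2$, real or complex. We count them as in the Mason–Stothers theorem [12]. The logarithmic derivative of $d_+/d_-$ is a non-zero sum of simple fractions with at most $2r$ poles. Its numerator thus has degree at most $2r-1$. By (10), it vanishes at the origin to order at least $2j-1$. Hence $r\ge j$.

This bound is reached with a single copy. Let $\hat Z=Z/(2j)!$, which up to sign is Weinberg's $\gamma^{\mu_1\cdots\mu_{2j}}p_{\mu_1}\cdots p_{\mu_{2j}}$. With the Chebyshev polynomial $T_{2j}$, consider

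$$
\Big[\,s^{\,j}\,T_{2j}\big(m/\sqrt s\,\big)-\hat Z\,\Big]\psi=0 .\tag{11}
$$

The first term is a polynomial in $s$ which does not vanish at $s=0$. It equals $m^{2j}$ at $s=m^2$, so on that shell (11) is the Joos–Weinberg equation. The rest energies solve $T_{2j}(m/\mu)=\tau$, and the masses are

$$
M_k=\frac{m}{\cos(\pi k/2j)},\qquad k=0,1,\dots,\lceil j\rceil-1 .\tag{12}
$$

For $j=1/2$ and $1$, Eq. (11) is the Dirac and the Tucker–Hammer equation. For $j=3/2$ one finds $d_+\propto(m-\mu)(\mu+2m)^2$. The roots with $k\ge1$ are always double, and we do not claim that they describe states of positive norm. Thus:

**(II)** *A wave operator in any number of copies of $(j,0)\oplus(0,j)$ either has a completely parity-doubled spectrum, $d_+=d_-$, or has at least $\lceil j\rceil$ mass shells. Equation (11) has exactly $\lceil j\rceil$, all with real masses. In particular, a covariant polynomial continuation of the Ryder–Burgard relation without additional solutions exists if and only if $j\le1$.*

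How large must the space be in order to remove all additional solutions? Call a wave operator *pure of spin $j$* if

$$
d_{l\tau}=1\quad(l\ne j),\qquad d_{j+}d_{j-}=1-\mu^2/m^2 .\tag{13}
$$

This means that the solutions at rest are one spin-$j$ multiplet for each of the energies $\pm m$, and nothing else.

Let $j$ be half-integer. Then $d_{j\tau}=1\mp\tau\mu/m$, and $t_1=\pm\tau\delta_{lj}/m$. Only pieces with $\Delta=1/2$ contribute to $\mathcal T_1$. These are the $\gamma$-traceless symmetric tensor-spinors $R_L$ of highest spin $L$ and dimension $2(L+\frac12)(L+\frac32)$. Each supplies the function $\tau(l+\frac12)$, cut off above $l=L$.

These functions are independent for different $L$, and $t_1$ is a non-zero multiple of the difference of those with $L=j$ and $L=j-1$. Therefore

$$
V\supset R_j\oplus R_{j-1},\qquad \dim V\ge(2j+1)^2 ,\tag{14}
$$

where the second summand is absent for $j=1/2$.

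Let $j\ge1$ be an integer. Then $t_2=2\delta_{lj}\delta_{\tau\tau_0}/m^2$ for one sign $\tau_0$. Two kinds of pieces contribute to the $\tau$-odd part of $\mathcal T_2$. The first are the traceless symmetric tensors $H_L=(L/2,L/2)$, of dimension $(L+1)^2$. The second have $\Delta=1$ and the larger dimension $2L(L+2)$. The $\tau$-odd part of (8) reads

$$
\delta_{lj}=\sum_{U:\ L_U\ge l}\big[\alpha_U+\beta_U\,l(l+1)\big],\tag{15}
$$

where the sum is over such pieces, and $\alpha_U=0$ for the second kind.

At least one of these pieces has $L\ge j$. For $j\ge2$, another must have $L\ge j-2$. Otherwise a single expression $\alpha+\beta\, l(l+1)$ would vanish at $l=j-1$ and $j-2$, and equal $1$ at $l=j$. Consequently

$$
\dim V\ge(j+1)^2+(j-1)^2=2j^2+2 .\tag{16}
$$

Equality requires $V=H_j\oplus H_{j-2}$, or $V=H_1$ for $j=1$. Both pieces must then have $\tau=\tau_0$, by the same argument applied to $t_2(l,\tau_0)$.

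Can these smallest spaces carry a Lagrangian? We construct one in closed form. Call the larger piece the main field and the smaller piece the auxiliary field. Define on both pieces

$$
z=\frac{Z}{(j+\frac12)m}\quad(j\ \text{half-integer}),\qquad
z=\frac{w-j(j-1)s}{2jm^2}\quad(j\ \text{integer}).\tag{17}
$$

For $j=1/2$ and $1$ there is no auxiliary field, and $1-z$ is the Dirac or the Proca operator.

For higher $j$ we need a covariant $G$ from the auxiliary to the main field. For integer $j$ its rest value is $\mu^2g^2$. For half-integer $j$ it is $\mu g$ on one chirality and $-\mu g$ on the other. Both commute with $P$, since the interchange reverses the sign of $g$. We use the scalar product in which $\partial_\xi,\partial_\eta$ are adjoint to $\xi,\eta$. Then $g^\dagger=\Omega$, so the adjoint of the rest value of $G$ is the rest value of a covariant $G^\dagger$.

Put $u=z^2$ for half-integer $j$, and $u=z$ for integer $j$. For each spin $l$ contained in the auxiliary field, (5) and (6) give at rest

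$$
s=\kappa_l\,u,\qquad G^\dagger G=\rho_l\,z^2 .
$$

For half-integer $j$, with $\frac12\le l\le j-1$, the constants are

$$
\kappa_l=\frac{m^2(j+\frac12)^2}{(l+\frac12)^2},\qquad \rho_l=\kappa_l\,(j-l)(j+l+1).
$$

For integer $j$, with $0\le l\le j-2$, they are

$$
\kappa_l=-\frac{2jm^2}{(j-1-l)(j+l)},\qquad \rho_l=\kappa_l^2\,(j-l)(j+l+1)(j-1-l)(j+l).
$$

In both cases the $\kappa_l$ are distinct and the $\rho_l$ are positive. With $l,l'$ running over these spins, define the polynomial

$$
B=\sum_l\rho_l^{-1/2}\prod_{l'\ne l}\frac{s-\kappa_{l'}u}{\kappa_l-\kappa_{l'}} .\tag{18}
$$

If there are $q$ such spins, its rest value on spin $l$ is $\rho_l^{-1/2}u^{q-1}$. Hence $B^2G^\dagger G=z^n$, where $n=4j-4$ for half-integer $j$ and $n=2j-2$ for integer $j$. The required operator is

$$
\mathcal K=\begin{pmatrix}1-z&GB\\ BG^\dagger&-(1+z+\dots+z^{n-1})\end{pmatrix}.\tag{19}
$$

Its spin blocks are checked directly. For $l=j$ only the main field contributes, and the block is $1-\tau\mu/m$ or $1-\mu^2/m^2$. For integer $j$ and $l=j-1$ the block is $1$. Every other block is two-dimensional, with determinant

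$$
-(1-z)(1+z+\dots+z^{n-1})-z^n=-1 .
$$

Thus $\mathcal K(0)^{-1}\mathcal K$ is pure of spin $j$.

In our scalar product rotations are unitary and boosts are Hermitian, so the form $\bar\psi\psi'=\langle\psi,P\psi'\rangle$ is invariant. For real $\mu$, the matrix $\mathcal K(\mu)$ is Hermitian and commutes with $P$. By covariance, $\mathcal K(p)$ is self-adjoint for this form at time-like $p$, and hence at all real $p$. The equation therefore follows from the real action

$$
\int d^4x\ \bar\psi\,\mathcal K(i\partial)\,\psi .\tag{20}
$$

The usual subsidiary conditions hold for all solutions, not only for plane waves. Let $Y$ be $s-m^2$, or the projection on the auxiliary field, or the divergence of the main field, whose rest value $\mu\Omega$ annihilates spin $j$. In each case $Y\mathcal K^{-1}$ has no pole at rest. As a rational function of $p$, it can be singular only on the complex quadric $p^2=m^2$. Near any point of this quadric, $p$ is brought to rest by a complex Lorentz transformation depending holomorphically on $p$. So $Y\mathcal K^{-1}$ is a polynomial, and $\mathcal K\psi=0$ implies $Y\psi=0$. We arrive at the last statement.

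**(III)** *The least number of components of a pure wave operator of spin $j$, of any order, is $(2j+1)^2$ for half-integer $j$ and $2j^2+2$ for integer $j\ge1$. It is reached only in $R_j\oplus R_{j-1}$ and $H_j\oplus H_{j-2}$ respectively, and there it is reached by a Lagrangian equation. For half-integer $j$, a space $V$ admits a pure operator if and only if it contains $R_j\oplus R_{j-1}$.*

For the last sentence one extends $\mathcal K$ by the identity on the remaining pieces.

For $j=3/2$ and $2$, the operator (19) is of first and second order and has the classical field content [7]. From $j=5/2$ on, it uses fewer components than the earlier constructions:

| $j$ | $5/2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|
| Singh–Hagen [8] | 44 | 21 | 39 | 66 |
| Sharapov–Shcherbatov [9] | – | 25 | 41 | 61 |
| Exact minimum | 36 | 20 | 34 | 52 |

For integer spin the minimal space is that of Fronsdal's double-traceless tensor [13], known from the massless theory. The cost is the order of (19), which is $4j-5$ for fermions and $4j-6$ for bosons. All our statements concern free fields.

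Both symmetry assumptions matter. Without parity, the Klein–Gordon equation for a single $(j,0)$ spinor has no additional solutions [14]. Without Lorentz covariance of the operator, the Quillen–Suslin theorem removes the auxiliary fields [9]. That this theorem can fail when a symmetry is imposed is known from Schwarz's work on equivariant vector bundles [15]. The sum rules (8) give an explicit obstruction of this kind for the Lorentz group.

Finally, in the $(1/2,0)\oplus(0,1/2)$ space the sum rules reduce to $d_-(\mu)=d_+(-\mu)$. Additional masses can there be introduced at will, as in Barut's equation [16], or omitted altogether. In the spaces $(j,0)\oplus(0,j)$ with $j\ge3/2$, the Ryder–Burgard relation makes additional solutions unavoidable.
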